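\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}

\begin{document}
\title[Bounded Width for Ignition Reactions]{A Short Proof of Bounded Width for Ignition Reactions in Inhomogeneous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s proved that typical solutions of $u_t=\Delta u+f(x,u)$, with a general inhomogeneous ignition reaction $f$, pass from $0$ to $1$ across a zone of bounded width in dimensions $d\le 3$, and that this can fail when $d\ge 4$. We give a short proof of his theorem, including the lower bound on $u_t$, the bounds on the propagation speed, and the uniformity of the constants. The main step follows a chain of hot points backward in time. If the chain takes long steps, the burned region catches up with it. If it takes short steps, Duhamel's formula bounds the partial sums of $\sum_i i^{2-d}$. This argument covers all $d\le3$ at once and replaces the probabilistic part of the original proof. For $d\ge4$ we give a counter-example with an explicit pair of barriers.
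\end{abstract}

\maketitle

\section{Introduction and Motivation}\label{S1}

A flame in a non-uniform combustible medium is commonly described by the problem
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u)\quad\text{on }(0,\infty)\times\bbR^d,\qquad u(0,\cdot)=u_0.
\end{equation}
The temperature $u$ takes values in $[0,1]$, and the reaction $f\ge0$ vanishes for small $u$ and at $u=1$. The question addressed here is whether the layer separating $u\sim0$ from $u\sim1$ stays thin for all time. To measure it, let $\Omega_{u,\eps}(t):=\{x\,|\,u(t,x)\ge\eps\}$, let $B_L(A)$ be the open $L$-neighborhood of a set $A$, and put
\[
L_{u,\eps}(t):=\inf\{L>0\,|\,\Omega_{u,\eps}(t)\subseteq B_L(\Omega_{u,1-\eps}(t))\}\qquad\text{for }\eps\in(0,\tfrac12).
\]

Spreading in homogeneous media has been understood since the work of Aronson and Weinberger \cite{AW}. For disordered media in one dimension, bounds on the width are part of the theory of transition fronts developed by Nolen, Ryzhik \cite{NR}, Mellet, Roquejoffre, Sire \cite{MRS}, and Zlato\v s \cite{Z1}. Berestycki and Hamel \cite{BH} introduced transition fronts in arbitrary dimensions. The general multi-dimensional question was settled by Zlato\v s \cite{Z}, whose result was later used in the homogenization of \eqref{1.1} in random media \cite{LZ,ZZ}. For a constant ignition temperature it reads as follows (the terminology is recalled in Section \ref{S2}).

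\begin{theorem}[Zlato\v s]\label{T1.1}
Let $f_0\le f_1$ be pure ignition reactions with the same ignition temperature and with speeds $c_0,c_1$. Let $f$ be $K$-Lipschitz, satisfy $f_0\le f\le f_1$, and be non-increasing in $u$ on $[1-\tht,1]$ for some $\tht>0$.

(i) If $d\le3$ and $u_0$ is spark-like or front-like, then $L_{u,\eps}(t)\le\ell_\eps$ for all large $t$, where $\ell_\eps$ depends only on $\eps,f_0,K$. Also, $u$ propagates with global mean speed in $[c_0,c_1]$.

(ii) If $d\ge4$, then $f,f_0,f_1$ can be chosen so that each solution with compactly supported $u_0$ either tends to $0$ uniformly or fails to have bounded width.
\end{theorem}

We give a new proof of the general form of this result, Theorem \ref{T2.4} below.

The difficulty is in dimension three. There a point can react indefinitely at an intermediate temperature, and many such points might relay heat far ahead of the burned region. To exclude this, \cite{Z} compares two distance functions, one of them defined through Bessel functions, and obtains a bound on the density of such points by passing to limiting equilibria. The solution is then dominated by that of a linear equation with a time-dependent potential. This is estimated using the Feynman--Kac formula and a super-exponential hitting bound for Brownian motion with drift, proved by reflections at stopping times. Dimensions $d\le2$ are handled separately.

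Our argument needs none of these steps. Call a point {\it hot} if its temperature exceeds the threshold at which the reaction becomes strong. One exponential barrier shows that each hot point has an earlier hot point in a backward cone whose slope is less than $c_0$. Iteration produces a chain $(t_i,x_i)$ with well-separated $x_i$. If $t_0-t_i$ is a large multiple of $i$ for some $i$, then the flame travels from $x_i$ to $x_0$ faster than the chain does, and we conclude by induction on time. Otherwise $|x_i-x_0|\le Bi$. If $x_0$ now remained unburned for long, then each $x_i$ would be a lasting heat source and would raise the temperature at $x_0$ by at least a fixed multiple of $i^{2-d}$. For $d\le3$ this contradicts $u\le1$.

Several ideas are taken from \cite{Z}. These are the threshold $\alpha_f$ and the competition between the speeds $2\sqrt\zeta$ and $c_0$, the subtraction of a small constant in the barriers, and the observation that the Newtonian potential of the reacting set is bounded while that of a line in $\bbR^3$ is not. So are the comparison with a time-increasing solution, the use of entire solutions, and the mechanism behind the counter-example. The super-solution in Section \ref{S6} is the one from \cite{Z}, and is of Fife--McLeod type \cite{FM}. Section \ref{S5} is a version of the sliding argument in \cite{BH,Z}. What is new is the chain argument of Section \ref{S4}, the reduction of all the conclusions to the single property (T) below, and the explicit form of the counter-example. No result of \cite{Z} is used in the proofs.

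\section{The Definition of Bounded Width and the Main Results}\label{S2}

A {\it pure ignition reaction} is a Lipschitz function $f_0$ on $[0,1]$ that vanishes on $[0,\tht_0]\cup\{1\}$ and is positive on $(\tht_0,1)$, for some ignition temperature $\tht_0\in(0,1)$. Its {\it speed} is the unique $c_0>0$ for which $U''+c_0U'+f_0(U)=0$ has a solution with $U(-\infty)=1$, $U(\infty)=0$, and $U'<0$ (see \cite{AW}).

\medskip
{\it Hypothesis (H): The function $f$ is Lipschitz on $\bbR^d\times[0,1]$ with constant $K\ge1$, and $f\ge f_0$ for a pure ignition reaction $f_0$ with ignition temperature $\tht_0$ and speed $c_0$. For some $\tht\in(0,\frac13]$ and all $x$, the function $f(x,\cdot)$ vanishes on $[0,\tht]\cup\{1\}$ and is non-increasing on $[1-\tht,1]$.}
\medskip

All reactions are extended by $0$ to $u\notin[0,1]$, and all solutions take values in $[0,1]$.

\begin{definition}\label{D2.1}
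A solution $u$ has {\it bounded width} if $\limsup_{t\to\infty}L_{u,\eps}(t)<\infty$ for every $\eps\in(0,\frac12)$.
\end{definition}

\begin{definition}\label{D2.2}
A solution $u$ {\it propagates with global mean speed in $[c_0,c_1]$} if, given $\eps\in(0,\frac12)$ and $\delta>0$, there are $T_{\eps,\delta}$ and $\tau_{\eps,\delta}$ such that for $t>T_{\eps,\delta}$ and $\tau\ge\tau_{\eps,\delta}$,
\begin{equation}\label{2.1}
B_{(c_0-\delta)\tau}(\Omega_{u,\eps}(t))\subseteq\Omega_{u,1-\eps}(t+\tau),\qquad
\Omega_{u,\eps}(t+\tau)\subseteq B_{(c_1+\delta)\tau}(\Omega_{u,1-\eps}(t)).
\end{equation}
\end{definition}

\begin{definition}\label{D2.3}
For $\zeta,\eta>0$ let $\alpha_f(x):=\inf\{u\ge0\,|\,f(x,u)>\zeta u\}$. The class $F(f_0,K,\tht,\zeta,\eta)$ consists of those $f$ satisfying (H) for which $f(x,u)\ge\eta$ whenever $\alpha_f(x)\le u\le\tht_0$.
\end{definition}

{\it Conclusion (C): For each $\eps\in(0,\frac12)$ there are $\ell_\eps,m_\eps,T_\eps\in(0,\infty)$ such that
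\begin{itemize}
\item[(C1)] $L_{u,\eps}(t)\le\ell_\eps$ for $t>T_\eps$;
\item[(C2)] $u_t(t,x)\ge m_\eps$ whenever $t>T_\eps$ and $u(t,x)\in[\eps,1-\eps]$.
\end{itemize}
Furthermore,
\begin{itemize}
\item[(C3)] if $f_1\ge f$ is a pure ignition reaction with speed $c_1$, then $u$ propagates with global mean speed in $[c_0,c_1]$.
\end{itemize}}
\medskip

A constant is {\it universal} if it depends only on $f_0,K,\zeta,\eta$ and on the parameters displayed with it. In particular, it does not depend on $\tht$, $f$, or $u$. We say that (C) holds {\it with universal constants} if $\ell_\eps,m_\eps$ are universal and $\tau_{\eps,\delta}$ depends in addition only on $f_1$.

An initial datum $u_0\in[0,1]$ is {\it spark-like} or {\it front-like} if for some $\eps_1,\eps_2>0$ and $R_2\ge R_1$,
\begin{equation}\label{2.2}
(\tht_0+\eps_1)\chi_{\{\xi<0\}}\le u_0\le e^{-\eps_2(\xi+R_1-R_2)},
\end{equation}
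where $\xi(x):=|x-x_0|-R_1$ or $\xi(x):=x\cdot e-R_1$ (with $|e|=1$), respectively. In the first case $R_1>0$ is required to be large enough, depending on $\eps_1$, for spreading to occur; see (AW) in Section \ref{S3}.

The next two results are Theorems 2.4 and 2.5 of \cite{Z}.

\begin{theorem}\label{T2.4}
(i) Let $d\le3$ and $f\in F(f_0,K,\tht,\zeta,\eta)$ with $\zeta\in(0,c_0^2/4)$. If $u_0$ is spark-like or front-like, then (C) holds with universal constants.

(ii) Let $d\ge4$. There is $f$ satisfying (H) and vanishing for $u\le\tht_0$ such that each of (C1), (C2), (C3) fails whenever $u_0$ is supported in a half-space $\{x_1\le R\}$ and $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty>0$.
\end{theorem}

{\it Remark.} If $f$ vanishes for $u\le\tht_0$, then $\alpha_f>\tht_0$, and we may take $\zeta=c_0^2/8$ and $\eta=1$. So (i) contains Theorem \ref{T1.1}(i). The example for (ii) will also prove Theorem \ref{T1.1}(ii).

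\begin{theorem}\label{T2.5}
Let $d$ and $f$ be as in Theorem \ref{T2.4}(i). Let $\eps'$ be the number $\beta$ from Lemma \ref{L3.1} or, if $d\le2$, any number in $(\tht_0,1)$. Assume that $u_t\ge0$ (as is the case if $\Delta u_0+f(\cdot,u_0)\ge0$), and that for each $\eps>0$ the set $\Omega_{u,\eps}(0)$ lies within a finite distance of $\Omega_{u,\eps'}(0)$. Then (C) holds with universal constants

(i) for $u$;

(ii) for every solution $v$ with $u(0,\cdot)\le v(\tau,\cdot)\le u(2\tau,\cdot)$ for some $\tau>0$.
\end{theorem}

We derive both from a criterion that involves only the time a fixed point needs to burn.

\medskip
{\it Property (T): For each $\eps\in(0,\frac12)$ there are $M_\eps,S_\eps\in(0,\infty)$ such that $u(t,x)\ge\eps$ and $t\ge S_\eps$ imply $u(t+s,x)\ge1-\eps$ for all $s\ge M_\eps$.}

\begin{theorem}\label{T2.6}
Let $d$ and $f$ be as in Theorem \ref{T2.4}(i). Every solution with property (T) satisfies (C) with universal constants.
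\end{theorem}

The further results of \cite{Z}, on other types of reactions and equilibria and on the existence of entire solutions, are not treated here.

\bigskip
\noindent{\bf Organization of the Paper}
\smallskip

Section \ref{S3} collects standard facts and comparison arguments. The chain argument is in Section \ref{S4}. Theorem \ref{T2.6} is proved in Section \ref{S5}, Theorems \ref{T2.5} and \ref{T2.4}(i) in Section \ref{S6}, and Theorem \ref{T2.4}(ii) in Section \ref{S7}.

\section{Preliminaries}\label{S3}

In this section $d$ is arbitrary and $f$ satisfies (H). Besides the maximum principle, we use three classical facts. The first two can be found in \cite{L}.

\smallskip
{\it Regularity.} Solutions on $(-1,\infty)\times\bbR^d$ satisfy $|u_t|+|\nabla u|\le\Lambda=\Lambda(d,K)$ for $t\ge0$. Their first derivatives and second spatial derivatives obey uniform H\"older bounds there.

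\smallskip
{\it Harnack inequality.} Let $0<r<T$ and $R>0$. If $v\ge0$ solves $v_t=\Delta v+b(t,x)v$ on $(t-T-r,t]\times\bbR^d$ with $|b|\le K$, then $v(s,y)\le Cv(t,x)$ for $r\le t-s\le T$ and $|x-y|\le R$, where $C=C(d,K,r,T,R)$.

\smallskip
{\it Spreading (AW)} \cite{AW}. For each $b\in(\tht_0,1]$ there is $R_b$ such that the solution of $u_t=\Delta u+f_0(u)$ with $u(0,\cdot)=b\chi_{B_{R_b}(0)}$ satisfies $\lim_{t\to\infty}\inf_{|x|\le ct}u(t,x)=1$ for all $c\in(0,c_0)$.
\smallskip

We also need two auxiliary functions. Rescaling a smooth convex radial function that equals $|y|$ for $|y|\ge1$, we obtain for any $\delta>0$ a smooth $\rho$ with
\begin{equation}\label{3.1}
\rho(y)\ge|y|,\qquad|\nabla\rho|\le1,\qquad\Delta\rho\le\delta,\qquad\rho(y)=|y|\ \text{ for large }|y|.
\end{equation}
Mollifying a piecewise linear function, we obtain for any $0<b_1<b_2$ a smooth $g$ with
\begin{equation}\label{3.2}
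g'\ge0,\qquad g=0\text{ on }(-\infty,1],\qquad g=b_2\text{ on }[2,\infty),\qquad g''\ge0\text{ where }g\le b_1.
\end{equation}

\begin{lemma}\label{L3.1}
There is $\beta=\beta(d,f_0,K)\in(\tht_0,1)$ with the following property. For $c\in(0,c_0)$ and $\eps>0$ there is $C_{c,\eps}>0$, depending also on $d,f_0,K$, such that if $u$ is a solution on $(-1,\infty)\times\bbR^d$ and $u(s,y)\ge\beta$ with $s\ge0$, then
\[
u(t,x)\ge1-\eps\qquad\text{whenever}\qquad t\ge s+\frac{|x-y|}c+C_{c,\eps}.
\]
\end{lemma}

\begin{proof}
Let $b:=\frac12(1+\tht_0)$. The Harnack inequality applies to $1-u$ and gives $1-u(s-\frac12,\cdot)\le C(1-\beta)$ on $B_{R_b}(y)$. Choose $\beta$ with $C(1-\beta)\le1-b$, and use (AW) and $f\ge f_0$.
\end{proof}

\begin{lemma}\label{L3.2}
(C1) implies (T) and (C3). Here $M_\eps$ depends only on $\eps,d,f_0,K$ and the function $\eps\mapsto\ell_\eps$, while $\tau_{\eps,\delta}$ depends also on $\delta,f_1$.
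\end{lemma}

\begin{proof}
We may assume $\eps\le1-\beta$ and $\delta<c_0$. For large $t$, each point of $\Omega_{u,\eps}(t)$ is within distance $\ell_\eps$ of $\Omega_{u,\beta}(t)$. So Lemma \ref{L3.1} with $c=c_0-\frac\delta2$ gives the first inclusion in \eqref{2.1}, and this inclusion contains (T).

For the second inclusion, let $\tht_1$ be the ignition temperature of $f_1$ and let $c:=c_1+\delta$. Choose $h\in(0,\eps)$ with $c(\tht_1-h)>c_1\tht_1$, and let $W$ solve
\[
W''=cW'-f_1(W),\qquad W(r)=h+(\tht_1-h)e^{cr}\quad\text{for }r\le0.
\]
As a function of the value $u=W$, the slope $p=W'$ satisfies $p'=c-f_1/p$. The absolute slope $P$ of the traveling front for $f_1$ satisfies $P'=c_1-f_1/P$ and $P(\tht_1)=c_1\tht_1<p(\tht_1)$. Since $p-P$ increases as long as it is positive, $p$ is bounded away from $0$ on $[\tht_1,1)$. Hence $W'>0$ on $\bbR$, and $W(r_1)=1$ for some $r_1$.

Take $\rho$ from \eqref{3.1}, and $B$ so large that $W(\rho(0)-B)<\eps$ and $|\nabla\rho|=1$ where $\rho>B$. For $s\in[t,t+\tau]$ let
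\[
v(s,y):=W\big(\rho(y-x)-(c+\delta)(t+\tau-s)-B\big).
\]
Then
\[
v_s-\Delta v=(c+\delta-\Delta\rho-c|\nabla\rho|^2)W'+|\nabla\rho|^2f_1(v)\ge f_1(v),
\]
because $f_1(v)\neq0$ only where $\rho>B$. We have $v\ge h$ everywhere, and $v(t,y)\ge1$ if $|y-x|\ge(c+\delta)\tau+B+r_1$. Therefore $u(t+\tau,x)\le v(t+\tau,x)<\eps$ unless $\Omega_{u,h}(t)$ contains a point within distance $(c_1+2\delta)\tau+B+r_1$ of $x$. For large $t$, such a point is within distance $\ell_h$ of $\Omega_{u,1-h}(t)\subseteq\Omega_{u,1-\eps}(t)$. This proves the second inclusion with $3\delta$ in place of $\delta$.
\end{proof}

\begin{lemma}\label{L3.3}
Let $w$ have property (T). If $w(t-\tau,\cdot)\le u(t,\cdot)\le w(t+\tau,\cdot)+\nu(t)$ for $t\ge\tau$, with $\lim_{t\to\infty}\nu(t)=0$, then $u$ has property (T).
\end{lemma}

\begin{proof}
If $t$ is large and $u(t,x)\ge\eps$, then $w(t+\tau,x)\ge\frac\eps2$. So $u(t+s,x)\ge w(t+s-\tau,x)\ge1-\frac\eps2$ for $s\ge2\tau+M_{\eps/2}$.
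\end{proof}

\begin{lemma}\label{L3.4}
Let $f\in F(f_0,K,\tht,\zeta,\eta)$. Then $\alpha_f\ge a:=\min\{\tht_0,\eta/K\}$, and there is a universal $\kappa>0$ such that $f(x,u)\ge\kappa$ whenever $\alpha_f(x)\le u\le\beta$.
\end{lemma}

\begin{proof}
If $\alpha_f(x)\le\tht_0$, then $\eta\le f(x,\alpha_f(x))\le K\alpha_f(x)$, which gives the first claim. Let $\gamma:=\min\{\eta,\zeta\tht_0\}$. If $\alpha_f(x)\le\beta$, then $f(x,\cdot)\ge\gamma$ on $[\alpha_f(x),\max\{\alpha_f(x),\tht_0\}]$. Thus $f(x,u)\ge\frac\gamma2$ for $\alpha_f(x)\le u\le\tht_0+\frac\gamma{2K}$. For larger $u\le\beta$ use $f\ge f_0$.
\end{proof}

\section{Bounded Widths for Solutions Increasing in the Reaction Zone}\label{S4}

Let $d$ and $f$ be as in Theorem \ref{T2.4}(i). Fix universal constants
\[
2\sqrt\zeta<c_-<c_+<c_0,\qquad\lambda:=\frac{c_-}2,\qquad\zeta'\in(\zeta,\lambda^2),\qquad\delta:=\frac12\Big(1-\frac{c_-}{c_+}\Big).
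\]
Given $\eps\in(0,\frac12)$, let
\begin{equation}\label{4.1}
h:=\min\Big\{\tht\Big(1-\frac\zeta{\zeta'}\Big),\ \frac a2,\ \frac\eps2,\ 1-\beta\Big\}.
\end{equation}
Since $f$ vanishes for $u\le\tht$, this choice ensures
\begin{equation}\label{4.2}
f(x,u)\le K(u-h)_+\ \text{ for all }u,\qquad f(x,u)\le\zeta'(u-h)_+\ \text{ for }u\le\alpha_f(x).
\end{equation}

For a solution $u$ on $(-1,\infty)\times\bbR^d$, define the {\it burning time}
\[
\sigma(x):=\inf\{t\ge0\,|\,u(t,x)\ge\beta\}\in[0,\infty].
\]
By Lemma \ref{L3.1}, with $C_0:=C_{c_+,1-\beta}$,
\begin{equation}\label{4.3}
\sigma(x)\le\sigma(y)+\frac{|x-y|}{c_+}+C_0\qquad\text{for all }x,y\in\bbR^d.
\end{equation}

\begin{theorem}\label{T4.1}
Assume that
\begin{equation}\label{4.4}
u_t(t,x)\ge0\qquad\text{whenever $t\ge0$ and }u(t,x)\in[a,\beta],
\end{equation}
and that for some $M_0\in[0,\infty)$,
\begin{equation}\label{4.5}
\sigma(x)\le M_0\qquad\text{whenever }u(0,x)>h.
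\end{equation}
Then $L_{u,\eps}(t)\le\ell_\eps$ for $t\ge C_\eps(1+M_0)$, with universal $\ell_\eps$ and $C_\eps$.
\end{theorem}

Call $(t,x)$ {\it hot} if either $t>0$ and $u(t,x)>\alpha_f(x)$, or $t=0$ and $u(0,x)>h$. The first lemma says that heat can always be traced back to a hot point at speed $c_-$.

\begin{lemma}\label{L4.2}
For $\gamma\ge2h$ and $T\ge0$ there is a universal $R(\gamma,T)>0$ such that if $t\ge0$ and $u(t,x)\ge\gamma$, then there is a hot point $(s,y)$ with
\[
s\le(t-T)_+\qquad\text{and}\qquad|x-y|\le c_-(t-s)+R(\gamma,T).
\]
\end{lemma}

\begin{proof}
Take $\rho$ as in \eqref{3.1} with $\lambda\Delta\rho\le\lambda^2-\zeta'$, and let
\[
\Psi(s,y):=\exp\Big(\lambda\big[\rho(y-x)-c_-(t-s)-R\big]+K(s-t+T)_+\Big),
\]
where $R=R(\gamma,T)$ is so large that $\Psi(t,x)<\frac\gamma2$. Since $\lambda c_-=2\lambda^2$, we have $\Psi_s-\Delta\Psi\ge k(s)\Psi$, with $k(s):=\zeta'$ for $s\le t-T$ and $k(s):=K$ for $s>t-T$.

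Suppose that the cone $\{0\le s\le t,\ |y-x|\le c_-(t-s)+R\}$ contains no hot point with $s\le(t-T)_+$. Then $v:=u-h$ satisfies $v_s-\Delta v\le k(s)v_+$ in the cone, by \eqref{4.2}. On its base $v\le0$, and on its side $v\le1\le\Psi$. The comparison principle gives $u(t,x)\le h+\Psi(t,x)<\gamma$, a contradiction.
\end{proof}

The second lemma is the main step of the paper. It says that hot points burn quickly.

\begin{lemma}\label{L4.3}
Assume \eqref{4.4} and \eqref{4.5}. There is a universal $M$ such that each hot $(t,x)$ satisfies
\begin{equation}\label{4.6}
\sigma(x)-t\le\max\{M,\ M_0+M-\delta t\}.
\end{equation}
\end{lemma}

\begin{proof}
Define the universal constants
\[
R:=R(a,1)+\frac{c_-}2,\qquad A:=\frac1\delta\Big(\frac R{c_+}+C_0\Big),\qquad B:=c_-A+R.
\]
With a universal integer $N$ to be chosen at the end, let
\[
M:=\delta AN+2N^2+\frac{BN}{c_+}+C_0.
\]
We use induction on $\lceil t\rceil$. The case $t=0$ is \eqref{4.5}. So let $(t_0,x_0)$ be hot with $t_0>0$, and assume \eqref{4.6} for all hot points with $t\le(t_0-1)_+$.

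Given a hot $(t_{i-1},x_{i-1})$ with $t_{i-1}>0$, consider the quantity
\begin{equation}\label{4.7}
c_-(t_{i-1}-s)-|x_{i-1}-y|
\end{equation}
for hot $(s,y)$ with $s\le(t_{i-1}-1)_+$. Its supremum is finite, and is at least $-R(a,1)$ by Lemmas \ref{L3.4} and \ref{L4.2}. Let $(t_i,x_i)$ be such a point at which \eqref{4.7} is within $c_-/2$ of the supremum. We stop when $t_i=0$ or $i=N$. Each step satisfies $|x_i-x_{i-1}|\le c_-(t_{i-1}-t_i)+R$, so
\begin{equation}\label{4.8}
|x_i-x_0|\le c_-(t_0-t_i)+Ri.
\end{equation}
Together with \eqref{4.3}, this gives for $i\ge1$,
\begin{equation}\label{4.9}
\sigma(x_0)-t_0\le\sigma(x_i)-t_i-2\delta(t_0-t_i)+\delta Ai.
\end{equation}

{\bf Case 1: $t_i=0$ for some $i\le N$.} Then \eqref{4.9} and \eqref{4.5} give $\sigma(x_0)-t_0\le M_0+\delta AN-2\delta t_0$, which implies \eqref{4.6}.

{\bf Case 2: $t_0-t_i\ge Ai$ for some $1\le i\le N$.} Then \eqref{4.9} and the induction hypothesis give
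\[
\sigma(x_0)-t_0\le\max\{M,M_0+M-\delta t_i\}-\delta(t_0-t_i)\le\max\{M,M_0+M-\delta t_0\}.
\]

{\bf Case 3: $t_N>0$ and $t_0-t_i<Ai$ for $1\le i\le N$.} Now \eqref{4.8} yields $|x_i-x_0|\le Bi$. The points $x_1,\dots,x_N$ are also separated. Indeed, if $1\le i<j\le N$, then $(t_j,x_j)$ was a candidate when $(t_i,x_i)$ was chosen. Comparing the two values of \eqref{4.7}, we find
\[
|x_j-x_i|\ge|x_j-x_{i-1}|-|x_i-x_{i-1}|\ge c_-(t_i-t_j)-\frac{c_-}2\ge\frac{c_-}2.
\]

Suppose that $\sigma(x_0)-t_0>M$. Then $\sigma(x_i)>t_0+2N^2$ for $1\le i\le N$, by \eqref{4.3}. Since $(t_i,x_i)$ is hot and $0<t_i<t_0$, it follows from \eqref{4.4} that $u(t,x_i)\in(\alpha_f(x_i),\beta)$ for all $t\in[t_0,t_0+2N^2]$. Lemma \ref{L3.4} and $|\nabla u|\le\Lambda$ then provide a universal $r\le\min\{1,c_-/4\}$ such that
\[
f(y,u(t,y))\ge\frac\kappa2\qquad\text{for $t\in[t_0,t_0+2N^2]$ and }y\in B_r(x_i).
\]
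These $N$ balls are disjoint. For $s\in[i^2,2i^2]$ and $y\in B_r(x_i)$, the heat kernel $G$ satisfies
\[
G(s,x_0-y)\ge(8\pi)^{-d/2}e^{-(B+1)^2/4}\,i^{-d}.
\]
Hence Duhamel's formula and $f\ge0$ give
\begin{equation}\label{4.10}
1\ge u(t_0+2N^2,x_0)\ge\frac\kappa2\sum_{i=1}^N\int_{i^2}^{2i^2}\!\!\int_{B_r(x_i)}G(s,x_0-y)\,dy\,ds\ge\omega\sum_{i=1}^Ni^{2-d},
\end{equation}
where $\omega:=\frac\kappa2|B_r|(8\pi)^{-d/2}e^{-(B+1)^2/4}$ is universal and does not depend on $N$. Choose $N$ with $\omega\sum_{i=1}^Ni^{-1}>1$. Since $d\le3$, \eqref{4.10} is then impossible. So $\sigma(x_0)-t_0\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
Let $C:=C_{c_+,\eps}$ and $T:=2(M+C)$. Assume that $t\ge\max\{T,(M_0+M)/\delta\}$ and $u(t,x)\ge\eps$. Lemma \ref{L4.2} gives a hot $(s,y)$ with $t-s\ge T$ and $|x-y|\le c_-(t-s)+R(\eps,T)$. Lemma \ref{L4.3} gives $\sigma(y)\le s+M+\delta(t-s)$, so
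\[
D:=t-\sigma(y)-C\ge(1-\delta)(t-s)-M-C\ge0.
\]
By Lemma \ref{L3.1}, $u(t,\cdot)\ge1-\eps$ on the closed ball with center $y$ and radius $c_+D$. Since $c_+(1-\delta)\ge c_-$, the distance from $x$ to this ball is at most $\ell_\eps:=R(\eps,T)+c_+(M+C)$.
\end{proof}

\section{Proof of Theorem \ref{T2.6}}\label{S5}

We first show that (T) forces a solution to increase in its reaction zone.

\begin{lemma}\label{L5.1}
If $f$ satisfies (H), then (T) implies (C2), with $m_\eps$ depending only on $\eps,d,K$, and $M_{\eps/2}$.
\end{lemma}

\begin{proof}
Let $\calE$ be the set of pairs $(\tilde f,U)$ such that $\tilde f$ satisfies (H) with the given $f_0,K,\tht$, the function $U$ solves $U_t=\Delta U+\tilde f(x,U)$ on $\bbR\times\bbR^d$, and for all $\eps\in(0,\frac12)$,
\[
U(t,x)>\eps\quad\Longrightarrow\quad U(t+s,x)\ge1-\eps\ \text{ for all }s\ge M_\eps.
\]
This set is invariant under translations and, by regularity, compact under locally uniform convergence. Any sequence of translates of $(f,u)$ by $(t_n,x_n)$ with $t_n\to\infty$ has a subsequence converging to an element of $\calE$, and the time derivatives converge too. It therefore suffices to prove for all elements of $\calE$ that
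\begin{equation}\label{5.1}
U_t\ge2m_\eps\qquad\text{wherever }U\in[\eps,1-\eps].
\end{equation}
Let $v_s(t,x):=U(t+s,x)-U(t,x)$, and call $s>0$ {\it good} if $v_s\ge0$ for all elements of $\calE$.

\smallskip
{\it Step 1. The number $s$ is good provided that, for all elements of $\calE$,}
\begin{equation}\label{5.2}
v_s\ge-\tfrac\tht2\ \text{ everywhere},\qquad v_s\ge0\ \text{ wherever }U\in[\tfrac\tht2,1-\tfrac\tht2].
\end{equation}
Otherwise the infimum of $v_s$ over all points and all elements of $\calE$ is some $-\mu<0$, and it is attained at $(0,0)$ by some element. Wherever $v_s<0$, \eqref{5.2} shows that $U(t+s,x)$ and $U(t,x)$ both lie in $[0,\tht]$ or both lie in $[1-\tht,1]$. So $\partial_tv_s\ge\Delta v_s$ on the open set $\{v_s<0\}$. The strong maximum principle now gives $v_s(t,0)=-\mu$ for all $t\le0$. Hence $U(-ks,0)=U(0,0)+k\mu$ for all integers $k\ge1$, which contradicts $U\le1$.

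\smallskip
{\it Step 2. There is $m_\eps>0$, depending only on $\eps,d,K$, and $M:=M_{\eps/2}$, such that each good $s\le M$ satisfies $v_s\ge2m_\eps s$ wherever $U\in[\eps,1-\eps]$.}

After a translation, assume $U(0,0)\in[\eps,1-\eps]$. Then $U(t,0)\le\frac\eps2$ for $t\le-M$, while $U(-r,0)\ge\frac{3\eps}4$ for $r:=\eps/(4\Lambda)$. Let $k:=\lceil M/s\rceil\le2M/s$. The Harnack inequality applies to $v_s\ge0$, and gives
\[
\frac\eps4\le U(-r,0)-U(-r-ks,0)=\sum_{j=1}^kv_s(-r-js,0)\le\frac{2M}s\,C\,v_s(0,0)
\]
with $C=C(d,K,r,M)$. So we can take $m_\eps:=\eps/(16MC)$.

\smallskip
{\it Step 3.} Every $s\ge M_{\tht/4}$ satisfies \eqref{5.2}, so it is good. Let $s_*\in[0,M_{\tht/4}]$ be the smallest number such that all $s>s_*$ are good. If $s_*>0$, then $s_*$ is good by continuity. Step 2 with $\eps=\frac\tht2$ and the bound $|v_s-v_{s_*}|\le\Lambda|s-s_*|$ then show that \eqref{5.2} holds for all $s$ near $s_*$, a contradiction. Hence all $s>0$ are good, and letting $s\to0$ in Step 2 proves \eqref{5.1}.
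\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.6}]
Fix $\eps$ and take $h$ from \eqref{4.1}. For large $t_*$, the solution $u(t_*+\cdot,\cdot)$ satisfies \eqref{4.4} by Lemma \ref{L5.1}, and \eqref{4.5} with $M_0=M_h$ by (T). Theorem \ref{T4.1} thus gives (C1) with universal $\ell_\eps$. Lemma \ref{L3.2} then gives (C3) with the required $\tau_{\eps,\delta}$, and shows that (T) holds with universal $M_\eps$. A second application of Lemma \ref{L5.1} gives (C2) with universal $m_\eps$.
\end{proof}

\section{Proofs of Theorems \ref{T2.5} and \ref{T2.4}(i)}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2.5}]
We apply Theorem \ref{T4.1} to $u(1+\cdot,\cdot)$, and let $\sigma$ be its burning time. Only \eqref{4.5} has to be checked.

First, $\sigma$ is bounded on $\Omega_{u,\eps'}(0)$. If $\eps'\ge\beta$, then it vanishes there. Otherwise $d\le2$. In that case, if $u_0(y)\ge\eps'$ and $\sigma(y)>S\ge1$, then $u(t,y)\in[\eps',\beta]$ for $t\in[1,1+S]$. During this time the reaction is bounded below on a fixed ball around $y$. As in \eqref{4.10} we obtain $1\ge\omega'\int_1^Ss^{-d/2}ds$, with $\omega'>0$ independent of $y$ and $S$, and this bounds $S$.

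Next, $u(1,\cdot)\le e^KG(1,\cdot)*u_0$. So $\{u(1,\cdot)>h\}$ lies within a finite distance of $\{u_0\ge\frac12he^{-K}\}$, and hence of $\Omega_{u,\eps'}(0)$. Now \eqref{4.3} gives \eqref{4.5}.

Thus $u$ satisfies (C1), and therefore (T) by Lemma \ref{L3.2}. By the comparison principle and Lemma \ref{L3.3}, $v$ satisfies (T) as well. Theorem \ref{T2.6} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.4}(i)]
By Lemma \ref{L3.3} and Theorem \ref{T2.6}, it suffices to trap $u$, up to a vanishing error, between time shifts of a solution with property (T).

Take $\xi$ from \eqref{2.2} and $g$ from \eqref{3.2} with $b_1:=\frac12(\tht_0+\beta)$ and $b_2:=\beta$. For a large $R$ let
\[
w_0:=g(\psi),\qquad\psi:=e^{3-\xi/R}.
\]
Then $w_0=\beta$ where $\xi\le2R$, and $w_0=0$ where $\xi\ge3R$. In between we have $\Delta\xi\le1/R$, so $\Delta\psi\ge0$, and also $|\nabla\psi|\le3/R$. Hence $\Delta w_0\ge0$ where $w_0\le b_1$, and $\Delta w_0\ge-9\|g''\|_\infty R^{-2}$ everywhere. We fix $R$ so that $\Delta w_0+f_0(w_0)\ge0$.

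The solution $w$ of \eqref{1.1} with datum $w_0$ has $w_t\ge0$, and Theorem \ref{T2.5} applies to it. So $w$ has property (T), and there are $m,T>0$ such that $w_t\ge m$ whenever $t\ge T$ and $w\in[\frac\tht2,1-\frac\tht2]$. Lemma \ref{L3.1} also gives constants $C_\eps$ with
\begin{equation}\label{6.1}
w(t,x)\ge1-\eps\qquad\text{whenever}\qquad t\ge\frac{2\xi(x)_+}{c_0}+C_\eps.
\end{equation}

By \eqref{2.2} and (AW), there is $t_1$ such that $u(t_1,\cdot)\ge\beta$ on $\{\xi\le3R\}$. Therefore $u(t,\cdot)\ge w(t-t_1,\cdot)$ for $t\ge t_1$.

For the upper bound let $\mu:=\min\{\eps_2,c_0/4\}$ and
\[
z(t,x):=e^{\mu^2t-\mu(\xi(x)+R_1-R_2)},\qquad v(t,x):=w\big(t+\tau-e^{-\mu^2t},x\big)+z(t,x),
\]
with a large $\tau\ge\max\{T+1,t_1\}$. Then $v(0,\cdot)\ge u_0$. In the spark-like case $z\ge1$ near $x_0$, so that point can be disregarded. Elsewhere $z_t\ge\Delta z$, and thus
\begin{equation}\label{6.2}
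v_t-\Delta v-f(x,v)\ge\mu^2e^{-\mu^2t}w_t-\big[f(x,w+z)-f(x,w)\big],
\end{equation}
with $w$ and $w_t$ evaluated at the shifted time. We check that the right side is non-negative. If $w\ge1-\tht$, then the bracket is non-positive. If $w<1-\tht$, then \eqref{6.1} gives $\xi(x)_+>\frac{c_0}2(t+\tau-1-C_\tht)$. Since $\mu c_0/2\ge2\mu^2$, we can fix $\tau$ so large that this forces
\[
z\le\min\Big\{\frac\tht2,\frac{\mu^2m}K\Big\}e^{-\mu^2t}.
\]
The bracket then vanishes if $w\le\frac\tht2$. Otherwise it is at most $Kz\le\mu^2e^{-\mu^2t}w_t$.

So $v$ is a super-solution, and $u\le v$. As $u\le1$ and $w_t\ge0$, we obtain
\[
u(t,\cdot)-w(t+\tau,\cdot)\le\min\{z(t,\cdot),\,1-w(t+\tau,\cdot)\}.
\]
As $t\to\infty$, the first entry tends to $0$ uniformly on $\{\xi\ge c_0t/3\}$. The second does so on $\{\xi\le c_0t/3\}$, by \eqref{6.1}. Hence Lemma \ref{L3.3} applies.
\end{proof}

{\it Remark.} The compactness argument in Lemma \ref{L5.1} applies equally to sequences of pairs $(f,u)$ sharing the constants in (H) and (T), and all other steps are quantitative. So $T_\eps$ in Theorem \ref{T2.4}(i) depends only on $\eps,f_0,K,\zeta,\eta,\tht,\eps_1,\eps_2$, and $R_2-R_1$, as in \cite{Z}.

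\section{Proof of Theorem \ref{T2.4}(ii)}\label{S7}

Let $d\ge4$, write $x':=(x_2,x_3,x_4)$, and define
\[
p(x):=\frac34\big(1+|x'|^2\big)^{-1/2},\qquad f_0(u):=\Big(u-\frac12\Big)_+(1-u)_+,
\]
\[
f(x,u):=f_0(u)+M\Big(u-\frac12\Big)_+\big(p(x)-u\big)_+,
\]
with $M$ to be chosen. Then (H) holds with $\tht_0=\frac12$ and $\tht=\frac14$, and $f_0\le f\le f_1:=(1+M)f_0$. We will show that, along the $x_1$-axis, values above $\frac34$ move with speed at most $2$, while the value $0.6$ moves with speed at least $3$.

\smallskip
{\it A slow super-solution.} We have $-\Delta p=\frac94(\frac43p)^5$. This is positive, and is at least $\frac8{27}>\max f_0$ where $p\ge\frac12$. So $-\Delta p\ge f_0(p)$. Let $z:=e^{2t-x_1+R}$ and $\overline u:=p+z$. Since $f_0$ is $1$-Lipschitz and $\overline u\ge p$,
\[
\overline u_t-\Delta\overline u\ge f_0(p)+z\ge f_0(\overline u)=f(x,\overline u).
\]
If $u_0$ is supported in $\{x_1\le R\}$, it follows for any $M$ that
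\begin{equation}\label{7.1}
u(t,x)\le\frac34+e^{2t-x_1+R}.
\end{equation}

{\it A fast sub-solution.} Take $g$ from \eqref{3.2} with $b_1:=0.55$ and $b_2:=0.6$. Let $\psi(x):=(2|x|)^{-d}$ and $\phi:=g(\psi)$. Then $\phi$ is smooth, equals $0.6$ near the origin, and is supported in $\{|x|\le\frac12\}$. For $0<|x|\le\frac12$ we have $\Delta\psi=2|x|^{-1}|\nabla\psi|\ge3|\nabla\psi|$. Therefore
\[
\Delta\phi+3\partial_1\phi=g''(\psi)|\nabla\psi|^2+g'(\psi)(\Delta\psi+3\partial_1\psi)\ge0\qquad\text{where }\phi\le0.55.
\]
If $|x'|\le\frac12$, then $p(x)>0.67$, and so $f(x,u)\ge M/300$ for $u\in[0.55,0.6]$. With $M:=300\|\Delta\phi+3\partial_1\phi\|_\infty$, the function $\phi(x-3te_1)$ is thus a sub-solution.

\smallskip
Now let $u$ be as in the theorem, and suppose that one of (C1), (C2), (C3) holds. Then $u$ has property (T). This follows from Lemma \ref{L3.2} for (C1), by integration in time for (C2), and from the first inclusion in \eqref{2.1} for (C3). Since $\limsup_{t\to\infty}\|u(t,\cdot)\|_\infty>0$, (T) shows that $u\ge\beta$ somewhere at some time $t\ge1$. By Lemma \ref{L3.1}, $u(t_1,\cdot)\ge\phi$ for some $t_1$, and hence
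\[
u(t_1+t,3te_1)\ge0.6\qquad\text{for all }t\ge0.
\]
On the other hand, \eqref{7.1} shows for each fixed $s\ge0$ that
\[
\limsup_{t\to\infty}u(t_1+t+s,3te_1)\le\frac34.
\]
This contradicts (T) with $\eps=\frac15$, proving Theorem \ref{T2.4}(ii) as well as Theorem \ref{T1.1}(ii). \qed

\end{document}
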